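\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title{Pairs of circle actions, Bott towers, and symplectic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
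A \emph{mutation} of a Bott tower replaces one of its stages
$P(\cO\oplus\cO(v-u))$ by $P(\cO\oplus\cO(v+u))$, where $uv=0$ in
cohomology. We show that every mutation is induced by a
symplectomorphism, for every class which is K\"ahler on both towers.
Then we show that every cohomology ring isomorphism preserving a
K\"ahler class is a product of mutations. This gives strong symplectic
cohomological rigidity for Bott towers of arbitrary height and
twisting, provided that each edge of the two moment polytopes differs
from the mean length of its family by at most $41\%$. If one of the
towers is Fano, no condition on the polytopes is needed. The main tool
is a convexity statement for two Hamiltonian circle actions that do not
commute.
\end{abstract}

\maketitle

\section{Introduction}
Masuda and Panov~\cite{ma-pa08} proved that a Bott tower with the
cohomology ring of $(\C P^1)^n$ is diffeomorphic to $(\C P^1)^n$. They
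asked whether the cohomology ring determines every Bott tower, and even
every quasitoric manifold. Both questions have been answered. Choi,
Hwang and Jang~\cite{c-h-j}, building on work of Ishida~\cite{ishi12}
and of Choi, Masuda and Murai~\cite{c-m-m15}, showed that every
cohomology ring isomorphism between Bott towers is induced by a
diffeomorphism. Fu, Gong, Ivanov and Li~\cite{f-g-i-l} found projective
toric manifolds, and quasitoric manifolds over cubes, which have
isomorphic cohomology rings and different homotopy types.

The motivation for~\cite{ma-pa08} came from symplectic geometry, and
there the picture is much less complete. A Bott tower with an invariant
K\"ahler form is called a \emph{symplectic Bott manifold}. The problem
of \emph{strong symplectic cohomological rigidity} asks whether a ring
isomorphism taking one symplectic class to the other is induced by a
symplectomorphism. McDuff~\cite{mcdu11} proved uniqueness of the toric
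structure on a product of projective spaces. Pabiniak and
Tolman~\cite{pa-to} solved the problem for rational symplectic forms on
towers with the rational cohomology ring of $(\C P^1)^n$. Cho, Lee,
Masuda and Park~\cite{c-l-m-p} solved it for monotone forms.

The smooth classification rests on one operation. If $u,v$ are
two-dimensional classes on a Bott tower and $uv=0$, then
$\cO(u)\oplus\cO(v)\cong\cO\oplus\cO(u+v)$ as smooth
bundles~\cite[Th.~3.1]{ishi12}. A stage $P(\cO\oplus\cO(v-u))$ may
therefore be replaced by $P(\cO\oplus\cO(v+u))$; we call this a
\emph{mutation}. Moser's argument turns the bundle isomorphism into a
symplectomorphism when the fibre is small enough, but gives no control
on how small it must be. One cannot simply enlarge the fibre afterwards,
since cohomologous symplectic forms may be deformation equivalent
without being isotopic~\cite{mcdu87}. Pabiniak and Tolman realised by
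toric degenerations certain mutations which change one generator by a
multiple of another. In general there is no degeneration of one tower to
the other (Example~\ref{rigid}).

In Theorem~\ref{mutat} we show that \emph{every} mutation is induced by
a symplectomorphism, for \emph{every} class which is K\"ahler on both
towers. This is the symplectic counterpart of Ishida's theorem. In
Theorem~\ref{facto} we factor an arbitrary ring isomorphism preserving a
K\"ahler class into at most $n$ mutations, where $n$ is the height.
Together these give our main result, Theorem~\ref{main}: strong
symplectic cohomological rigidity holds for all symplectic Bott
manifolds with \emph{balanced} moment polytopes. The polytope is a
combinatorial cube, so its edges fall into $n$ families. It is balanced
if the length $\ell$ of each edge and the mean length $\bar\ell$ in its
family satisfy
\begin{equation}\label{balan}
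  |\ell-\bar\ell|<(\sqrt2-1)\,\bar\ell .
\end{equation}
Every Bott tower carries an open cone of such classes, and the constant
depends neither on the height nor on the twisting. If one of the two
towers is Fano, the theorem holds for all classes. We do not know
whether~\eqref{balan} can be dropped in general; the remaining
difficulty is described at the end of Section~\ref{class}.

To realise a mutation we let two circles act on its fibre, and rotate
the axis of one of them. Deforming a circle action by conjugating one of
two commuting factors is a device of Polterovich from Hofer geometry,
see~\cite{ka-sl}. We then pass down the tower one stage at a time,
following the relation $uv=0$ as in~\cite{ishi12}. During the rotation
the two actions do not commute. At each stage we must produce a new pair
of actions whose joint moment image still lies in the K\"ahler cone.
This is done in Section~\ref{pairs}, by a Hamiltonian flow along which
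the height satisfies the equation of a forced harmonic oscillator. The
estimate there involves no loss, which is why nothing deteriorates as
the height of the tower grows.

Cohomology has integer coefficients unless others are indicated, and
ring isomorphisms preserve the grading. The function $|z|^2/2$ on $\C$
generates the flow $z\mapsto e^{is}z$, and $\f_H^s$ denotes the flow of
a Hamiltonian~$H$.

\section{Symplectic Bott towers}\label{tower}
We recall the standard description, see~\cite{gr-ka94}
and~\cite{pa-to}. A \emph{Bott tower} $B$ of height $n$ is a sequence
$B_n\to\dots\to B_0=\mathrm{pt}$, where $B_k=P(\cO\oplus\cO(\alpha_k))$
and $\alpha_k\in H^2(B_{k-1})$. The lattice $\Lambda_k=H^2(B_k)$ has a
basis $x_1,\dots,x_k$, and $H^*(B_k)$ is a free module over
$H^*(B_{k-1})$ on $1$ and $x_k$. The classes of the invariant divisors
are
\[
  D_k^-=x_k,\qquad D_k^+=x_k+\alpha_k,
\]
and the relations in the ring are $D_k^+D_k^-=0$. In terms of the
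rational basis $y_k=2x_k+\alpha_k$ they read $y_k^2=\alpha_k^2$. The
first Chern class is $\sum y_k$.

Let $\T_n=\Hom(\Lambda_n,S^1)$ act on $\C^{2n}$ with weights $D_k^\pm$,
and put $r_k^\pm=|w_k^\pm|^2/2$ for the coordinates $w_k^\pm$. We call a
class $\kappa\in\Lambda_n\otimes\R$ \emph{ample} if it is K\"ahler. For
such a class,
\[
  M(B,\kappa)=\Bigl\{\sum_k(r_k^+D_k^++r_k^-D_k^-)=\kappa\Bigr\}\big/\T_n
\]
is a symplectic Bott manifold with symplectic class $2\pi\kappa$. It
depends only on the weights, so the stages may be reordered as long as
each $\alpha_k$ involves only earlier stages. By~\cite[Th.~5.5,
Cor.~3.5]{ma-pa08} and Delzant's theorem~\cite{delz88}, every symplectic
toric manifold with the cohomology ring of a Bott tower is of this form.

An \emph{edge class of direction $i$} is a functional $A$ on $\Lambda_n$
given by
\begin{equation}\label{edges}
  A(y_i)=2,\qquad A(y_k)=\epsilon_kA(\alpha_k)\quad\text{for }k\ne i,
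\end{equation}
where $\epsilon_k=\pm1$. It vanishes on $\Lambda_{i-1}$ and on one of
$D_k^\pm$ for each $k\ne i$, and it takes integer values. These are the
classes of the invariant curves. A class $\kappa$ is ample if and only
if all the numbers $A(\kappa)$ are positive, and then they are the
lattice lengths of the edges of the moment polytope. Equivalently,
\begin{equation}\label{ample}
\begin{gathered}
  \text{$\kappa$ is ample on $B_n$ if and only if its $x_n$-coefficient $t$}\\
  \text{is positive and both $\kappa-tD_n^\pm$ are ample on $B_{n-1}$.}
\end{gathered}
\end{equation}
Let $A_i$ be the \emph{minimal} edge class of direction $i$, for which
$A_i(y_k)=-|A_i(\alpha_k)|$ for all $k\ne i$.

\begin{lemm}\label{edgel}
Write $\kappa=\sum t_ky_k$.
\begin{itemize}
\item[a)] The mean of $A(\kappa)$ over all choices of signs
in~\eqref{edges} is $2t_i$.
\item[b)] A functional with $A(y_i)=2$ and $|A(y_k)|\le|A(\alpha_k)|$
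for all $k\ne i$ is a convex combination of edge classes of
direction~$i$.
\item[c)] If $A_i(\kappa)>0$ for all $i$, then $\kappa$ is ample.
\end{itemize}
\end{lemm}
\begin{proof}
Let the $\epsilon_k$ in~\eqref{edges} range over $[-1,1]$. Then $A$ is
an affine function of each of them. This gives b), and also a), because
the mean is the value at $\epsilon=0$. For c), let $A$ be an edge class
of direction $i$, and let $k>i$ be the first index with $A(y_k)>0$.
Changing the sign $\epsilon_k$ subtracts from $A$ a positive multiple of
an edge class of direction $k$. After finitely many such changes we
reach $A_i$. Now use downward induction on~$i$.
\end{proof}

Thus~\eqref{balan} says that $|A(\kappa)-2t_i|<(\sqrt2-1)\,2t_i$ for all
edge classes of direction $i$. On any tower this holds when
$t_1\gg\dots\gg t_n>0$.

\begin{defi}
Let $u,v\in\Lambda_{k-1}$ satisfy $uv=0$ and $\alpha_k=v-u$. The
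corresponding \emph{mutation} of $B$ is the tower $B'$ with
$\alpha_k'=v+u$ and $\alpha'_l=\alpha_l$ for $l\ne k$. Here the
cohomology rings of the two towers are identified by $x'_k=x_k-u$ and
$x'_l=x_l$ for $l\ne k$.
\end{defi}

Under this identification $y_l'=y_l$ for all $l$. Any class
$\alpha_k'\in\Lambda_{k-1}$ with $(\alpha'_k)^2=\alpha_k^2$ and
$\alpha_k'\equiv\alpha_k\pmod2$ defines a mutation, with
$u=(\alpha_k'-\alpha_k)/2$.

\begin{exam}\label{rigid}
Over $\C P^1\times\C P^1$, the classes $\alpha_3=x_1+15x_2$ and
$\alpha_3'=3x_1+5x_2$ are related by a mutation. Both threefolds have
$H^1(T)=0$, since $H^1(\cO(a,b))=H^1(\cO(-a,-b))=0$ for $a,b>0$. So
neither is a degeneration of the other.

The relations $uv=0$ may also be nested. On the tower with
$\alpha_3=x_1+x_2$ over the same surface, the classes
$u=4x_3+6x_1+3x_2$ and $v=4x_3-2x_1+x_2$ have zero product. This comes
from the non-integral square root $2x_1+x_2/2$ of $\alpha_3^2$.
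\end{exam}

\section{Pairs of circle actions}\label{pairs}
In this section $F$ is a closed symplectic manifold, or the quotient of
one by a finite group. We use only flows, cut-off functions and Moser's
argument, all of which apply to orbifolds. A compact abelian Lie group
$T_0$ acts on $F$ with moment map $\nu\colon F\to V$. All functions are
taken to be invariant, so their flows are equivariant and
preserve~$\nu$.

Let $p,q$ be functions on $F$ with $2\pi$-periodic flows and $p+q>0$.
Put
\[
  Z(p,q)=\{(f,\theta,c)\in F\times\R/2\pi\Z\times\R\colon -q(f)<c<p(f)\},
\]
where the \emph{height} $c$ generates the translation in $\theta$.
Collapsing the two boundary hypersurfaces along the circle actions
generated by $p-c$ and $q+c$, as in~\cite{lerm95}, we obtain a
compactification $X$ of $Z(p,q)$. It is an $F$-bundle over the sphere,
and is covered by two symplectic charts with values in $F\times\C$:
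\begin{equation}\label{chart}
\begin{aligned}
  f_+&=\f_p^{\theta}f, & z_+&=\sqrt{2(p-c)}\,e^{-i\theta},\\
  f_-&=\f_q^{-\theta}f, & z_-&=\sqrt{2(q+c)}\,e^{i\theta}.
\end{aligned}
\end{equation}
We call $P_\pm=\{z_\pm=0\}$ the \emph{poles}. Each chart is defined on
the complement of the other pole.

If $p$ and $q$ Poisson commute, there is a symplectomorphism
$Z(p,q)\to Z(q,p)$ given by
\begin{equation}\label{shear}
  (f,\theta,c)\mapsto
  \bigl(\f_q^{\pi-\theta}\f_p^\theta f,\ \theta-\pi,\ c+q-p\bigr).
\end{equation}
The pair formed by the old and the new height runs over the segment from
$(-q,-p)$ to $(p,q)$. The next statement says that without commutativity
we can still stay in any convex polyhedron containing these segments in
its interior.

\begin{prop}\label{key}
Let $p_t,q_t$, $t\in[0,1]$, be a smooth family of pairs as above, which
commute for $t$ near $0$ and $1$. Let $\Omega\subset\R^2\times V$ be an
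open convex polyhedron, invariant under $(a,b,\nu)\mapsto(-b,-a,\nu)$
and containing all values of $(p_t,q_t,\nu)$. Then there is a smooth
family of equivariant $\nu$-preserving symplectomorphisms
\[
  \Psi_t\colon Z(p_t,q_t)\to Z(q_t,p_t),\qquad
  (f,\theta,c)\mapsto(f',\theta',c'),
\]
with the following properties:
\begin{itemize}
\item[a)] $(c,c',\nu)\in\Omega$ at every point;
\item[b)] near both ends $\theta'=\theta-\pi$, and
\[
\begin{aligned}
  f'&=\f_q^{\pi-\theta}\f_p^\theta f, & q(f')-c'&=p(f)-c
     &&\text{near }c=p,\\
  f'&=\f_p^\theta\f_q^{\pi-\theta}f, & p(f')+c'&=q(f)+c
     &&\text{near }c=-q;
\end{aligned}
\]
\item[c)] for $t=0$ and $t=1$ the map $\Psi_t$ is~\eqref{shear}.
\end{itemize}
\end{prop}

We shall obtain $\Psi_t$ as a symplectomorphism of $X$ that turns it
upside down, followed by $(f,\theta,c)\mapsto(f,-\theta,-c)$. We
suppress $t$ and $\nu$ from the notation; all estimates are uniform in
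them.

Tighten the inequalities defining $\Omega$ slightly, and add a bound on
$|a-b|$. This gives a closed polyhedron $K\subset\Omega$ which still
contains all values of $(p,q)$ in its interior. It is defined by a
finite list of inequalities
\begin{equation}\label{ineqs}
  ma+m'b\le h(\nu),
\end{equation}
which we take to be closed under $(m,m')\mapsto(-m',-m)$. For a) it is
enough to satisfy them up to an arbitrarily small error. Call an
inequality \emph{mixed} if $mm'<0$. The mixed inequalities amount to
$b\ge\gamma(a)$ and $a\ge\gamma'(b)$, where $\gamma$ and $\gamma'$ are
continuous and strictly increasing. We shall use two simple facts.
\smallskip
\begin{enumerate}
\item[(O1)] If the lower right and upper left corners of a coordinate
rectangle satisfy the mixed inequalities, then so do all its points.
\item[(O2)] For every $f\in F$, the rectangle $[-q,p]\times[-p,q]$
satisfies the inequalities that are not mixed, since $(p,q)$ and
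$(-q,-p)$ lie in~$K$.
\end{enumerate}
\smallskip

Fix a small $\eta>0$. Choose smooth functions $g=g(p,\nu)$ and
$g'=g'(q,\nu)$ such that
\[
  g-\max(\gamma(p),-p)\quad\text{and}\quad g'-\max(\gamma'(q),-q)
\]
lie between $\sqrt\eta$ and $2\sqrt\eta$. Then $q-g$ and $p-g'$ are
bounded below by a positive constant independent of $\eta$. The points
$(p,g)$ and $(g',q)$ lie in $K$. On $Z(p,q)$ put
\[
  S_0=(p-c)(q+c),\quad S_1=(p-c)(c+g),\quad S_2=(q+c)(g'-c),\quad
  S_3=\eta S_0,
\]
and $u_i=S_i/S_0$ for $i=1,2,3$. Call an index $i$ \emph{active} at a
point if $u_i\ge\max(u_1,u_2,u_3)-\eta$ there.

Let $\mathcal M$ be the regularised maximum of three variables, that is,
the convolution of $\max$ with a product of even probability densities
supported in $[-\eta/2,\eta/2]$. It lies between $\max$ and
$\max+\eta$. Its partial derivatives are non-negative, add up to $1$,
and vanish for inactive indices. Near a point where only $i$ is active,
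it equals $u_i$. Choose a smooth function $\beta(t)\in[0,1]$ which
equals $1$ at $t=0,1$ and vanishes unless $p_t,q_t$ commute. Define
\begin{equation}\label{hamil}
  S=\bigl((1-\beta)\,\mathcal M(u_1,u_2,u_3)+\beta\bigr)S_0,\qquad
  H=\sqrt S\,\sin\theta .
\end{equation}
For small $\eta$ we have $0<S\le S_0$. Near $P_+$ only the index $1$ is
active, because there $u_2\to-\infty$ and $u_1\to(p+g)/(p+q)>2\eta$. So
near $P_+$ the function $H$ is the product of $\im z_+$ and a smooth
non-vanishing function of $f_+$ and $|z_+|^2$. (If $\beta\ne0$, then
$q(f)=q(f_+)$.) The same applies to $P_-$. Hence $H$ is smooth on $X$,
and its trajectories meet the poles only at isolated times.

Along a trajectory of $H$ we have $\dot c=-\sqrt S\cos\theta$. The
functions $\sqrt S\cos\theta$ and $\sqrt S\sin\theta$ depend on $f$
through the same function $S$, so the factor $F$ contributes nothing to
their Poisson bracket. Therefore
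\begin{equation}\label{newto}
  \dot c^2+H^2=S,\qquad \ddot c=\tfrac12\,\partial S/\partial c,
\end{equation}
whether or not $p$ and $q$ commute. Define the \emph{tangent pair}
$(a,b)$ at a point of $Z(p,q)$ by
\[
  a\ge c\ge-b,\qquad (a-c)(b+c)=S,\qquad
  (a-c)-(b+c)=\partial S/\partial c .
\]
Then the second equation in~\eqref{newto} becomes $\ddot c+c=(a-b)/2$.

\begin{lemm}\label{tange}
As $\eta\to0$, the tangent pair satisfies the mixed inequalities up to
an error $o(1)$.
\end{lemm}
\begin{proof}
Fix $f$ and $c$, and write $S'=\partial S/\partial c$. The tangent pair
is a continuous function of $(S,S')$ on the half-plane $S\ge0$. The
preimage of a coordinate rectangle under this function is convex.
Indeed, $a-c$ is the larger root of $r^2-S'r-S$, so for $r>0$ each of
the conditions $a-c\le r$ and $a-c\ge r$ is a linear inequality in
$(S,S')$. The same holds for $b+c$.

By the properties of $\mathcal M$, the point $(S,S')$ is within
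$O(\eta)$ of a convex combination of $(S_0,S_0')$ and the points
$(S_i,S_i')$ with $i$ active. The tangent pair of $S_0$ is $(p,q)$. If
$1$ is active, then $S_1\ge0$ and its tangent pair is $(p,g)$. If $2$ is
active, the tangent pair of $S_2$ is $(g',q)$. If $3$ is active, then
$u_1,u_2\le2\eta$, so $g'-O(\eta)\le c\le-g+O(\eta)$. In this case we
replace $(S_3,S_3')$ by $(0,0)$, whose tangent pair is $(c,-c)$. All
these pairs are within $O(\eta)$ of the rectangle $[g',p]\times[g,q]$.
Hence $(a,b)$ is within $o(1)$ of it, and (O1) applies.
\end{proof}

\begin{lemm}\label{estim}
Let $c(s)$, $0\le s\le\pi$, be the height along a trajectory of $H$. As
$\eta\to0$, the pair $(c(0),-c(\pi))$ satisfies all
inequalities~\eqref{ineqs} up to an error $o(1)$, uniformly over all
trajectories.
\end{lemm}
\begin{proof}
Put
\[
  Y=c\cos s-\dot c\sin s,\quad C=\frac{a-b}2,\quad k=Y-C\cos s,\quad
  \lambda=\frac{1+\cos s}2 .
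\]
Then $Y(0)=c(0)$, $Y(\pi)=-c(\pi)$ and $\dot Y=-C\sin s$. Since
$\dot c^2\le(a-c)(b+c)$, the Cauchy--Schwarz inequality gives
$|k|\le(a+b)/2$. So the point $(k+C,k-C)$ lies on the segment from
$(-b,-a)$ to $(a,b)$, and by Lemma~\ref{tange} it satisfies the mixed
inequalities up to $o(1)$. The same computation shows, for any numbers
$a\ge c\ge-b$, that
\begin{equation}\label{suppo}
  \dot c^2\le(a-c)(b+c)\quad\text{implies}\quad
  Y\le\lambda a+(1-\lambda)b .
\end{equation}

For a mixed inequality the function $w=(m-m')-(m+m')\cos s$ has no
zeros, and
\[
  \frac d{ds}\Bigl(\frac Yw\Bigr)
  =-\frac{\sin s}{w^2}\bigl(m(k+C)+m'(k-C)\bigr).
\]
If $Y$ is replaced by $\lambda U+(1-\lambda)U'$ with constant $U,U'$,
the same identity holds with $mU+m'U'$ in the brackets. Integrating, we
obtain:
\smallskip
\begin{enumerate}
\item[$(*)$] if $Y$ agrees with $\lambda U+(1-\lambda)U'$ at two
different times, then $(U,U')$ satisfies the mixed inequalities up to
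$o(1)$.
\end{enumerate}
\smallskip
Taking the times $0$ and $\pi$ proves the lemma for the mixed
inequalities.

If $\beta\ne0$, then $p$ and $q$ are constant along the trajectory, and
the other inequalities follow from (O2). So let $\beta=0$. The rotation
$\theta\mapsto\theta+\pi$ reverses the flow, so it is enough to consider
an inequality with $m,m'\ge0$. Suppose that it fails by a fixed amount
for a sequence of trajectories with $\eta\to0$. The functions $\ddot c$
are uniformly bounded. Passing to a subsequence, we may assume that the
heights converge in $C^1$, and that the constants $H$ and $\nu$
converge. We keep the same letters for the limits, and put
$S(s)=\dot c^2+H^2$. Statement $(*)$ holds for the limit without error.

{\sc Case 1.} Along a subsequence, both $1$ and $2$ are active at times
converging to some $s_*$ with $S(s_*)>0$. We may assume that the values
of $(p,q)$ at these times converge to a point $(p_*,q_*)\in K$. The
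values of $S_1$ and $S_2$ both converge to $S(s_*)$. As this number is
positive, $g\to\gamma(p_*)$ and $g'\to\gamma'(q_*)$. By~\eqref{suppo},
at the time $s_*$ we have
\[
  Y\le\lambda p_*+(1-\lambda)\gamma(p_*),\qquad
  Y\le\lambda\gamma'(q_*)+(1-\lambda)q_* .
\]
If $s_*>0$, write $Y(s_*)=\lambda c(0)+(1-\lambda)U'$. By $(*)$,
$U'\ge\gamma(c(0))$. Since $\gamma$ is strictly increasing, the first
inequality gives $c(0)\le p_*$. For $s_*=0$ it gives this directly. In
the same way the second inequality gives $-c(\pi)\le q_*$. As
$m,m'\ge0$, our inequality holds in the limit, a contradiction.

{\sc Case 2.} Case 1 does not occur. Take a compact interval on which
the limit $S$ is positive. For small $\eta$, the index $3$ is inactive
on it, and exactly one of $1$ and $2$ is active throughout. Suppose it
is $1$. Near this part of the trajectory $H$ is a function of
$p,\nu,c,\theta$. So $p$ is conserved, and the tangent pair is the
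constant $(p,g)\in K$. The index $2$ is treated in the same way. It
follows that on each component of $\{S>0\}$ the limit satisfies
\begin{equation}\label{arcs}
  \ddot c+c=\frac{a-b}2,\qquad S=(a-c)(b+c)
\end{equation}
with a constant $(a,b)\in K$.

If $S>0$ on $(0,\pi)$, then $c(0)+c(\pi)=a-b$. So $(c(0),-c(\pi))$ lies
on the segment from $(-b,-a)$ to $(a,b)$, which is contained in $K$.

Otherwise $H=0$. Consecutive zeros of $\dot c$ for a non-constant
solution of~\eqref{arcs} are at distance $\pi$. So the zero set of
$\dot c$ is an interval $[s_1,s_2]$, on which $c$ has a constant value
$c_*$. If $s_1>0$, then $c_*$ is one end of the interval $[-b,a]$
belonging to $[0,s_1)$. Let $c_1$ be its other end, so that
$(c_1,-c_*)\in K$. Define $c_2$ in the same way if $s_2<\pi$, so that
$(c_*,-c_2)\in K$. Solving~\eqref{arcs}, we get
\[
  (c(0),-c(\pi))=\vartheta_1(c_1,-c_*)+\vartheta_2(c_*,-c_2)
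  +(1-\vartheta_1-\vartheta_2)(c_*,-c_*),
\]
where $\vartheta_1=(1-\cos s_1)/2$ and $\vartheta_2=(1+\cos s_2)/2$.
This is a convex combination, because $s_1\le s_2$. The point
$(c_*,-c_*)$ satisfies our inequality by (O2). Again we have a
contradiction.
\end{proof}

The following standard lemma will be used to adjust the map at the
poles.

\begin{lemm}\label{germs}
Let $\phi_t$ be a smooth compact family of equivariant symplectic
embeddings of a neighbourhood of $F\times0$ into $F\times\C$. Suppose
that $\phi_t$ fixes $F\times0$ pointwise, and that its derivative there
preserves the positive real direction in $\C$. Then $\phi_t$ agrees near
$F\times0$ with a smooth family of equivariant $\nu$-preserving
symplectomorphisms, which are arbitrarily $C^0$-close to the identity
and supported arbitrarily close to $F\times0$. These are equal to the
identity whenever $\phi_t$ is.
\end{lemm}
\begin{proof}
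Join the identity to $\phi_t$ along the geodesics of an invariant
product metric. On $F\times0$, the derivatives of the intermediate maps
are the identity on $TF$, and are triangular with positive diagonal on
$\C$. So these maps are local diffeomorphisms, and the linear paths from
the symplectic form to its pull-backs are symplectic near $F\times0$.
Moser's argument with radial primitives makes the intermediate maps
symplectic, without moving $F\times0$ or changing the two ends of the
path. The resulting isotopy is generated by invariant Hamiltonians
vanishing to second order on $F\times0$. Cutting them off at
$|z|=\delta$ gives vector fields of size $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\Theta=\f_H^\pi$, where $\eta$ is so small that the error in
Lemma~\ref{estim} is as small as we wish. We shall correct $\Theta$ so
that
\begin{equation}\label{stand}
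\begin{aligned}
  (f_-,z_-)\circ\Theta&=(f_+,-z_+)&&\text{near }P_+,\\
  (f_+,z_+)\circ\Theta&=(\f_p^\pi\f_q^\pi f_-,-z_-)&&\text{near }P_- .
\end{aligned}
\end{equation}
Then $\Psi$, the composite of $\Theta$ with
$(f,\theta,c)\mapsto(f,-\theta,-c)$, satisfies b).

First let $t=0$ or $1$, so that $S=S_0$. Then $X$ is the reduction of
$F\times\C^2$ at $|w_1|^2+|w_2|^2=2(p+q)$, and
$H=\frac12\im(\bar w_1w_2)$. So $\Theta$ is induced by
$(w_1,w_2)\mapsto(w_2,-w_1)$. It satisfies~\eqref{stand} and
gives~\eqref{shear}. The corrections below are trivial in this case,
which proves c).

In general, consider the meridians $\theta=0$. On them $f_+=f=f_-$,
$z_-$ is real and positive, and the flow preserves $f$ and has
$\dot c=-\sqrt S$. Since $S\le S_0$, the descent from $P_+$ to $P_-$
takes time at least $\pi$. Hence $\Theta$ takes the point $f$ of $P_+$
to a point $(f_-,z_-)=(f,r(f))$, where $r\ge0$ is smooth. Let
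$J_f=\{f\}\times[0,r(f)]$. Then $\Theta^{-1}(J_f)$ is an initial segment
of the same meridian. For any $\zeta,\zeta'\in J_f$, consider the pair
\begin{equation}\label{cross}
  \bigl(c(\Theta^{-1}\zeta),\,-c(\zeta')\bigr).
\end{equation}
It lies in the rectangle of (O2). It also lies in the rectangle whose
lower right and upper left corners are obtained by taking $\zeta=\zeta'$
to be the two ends of $J_f$. Lemma~\ref{estim} applies to these corners.
By (O1), the pair~\eqref{cross} satisfies all
inequalities~\eqref{ineqs}, with the same error.

Compose $\Theta$ with the time-one map of the Hamiltonian
\[
  r(f_-)\,\im z_-\cdot\rho(f_-,\re z_-)\,\chi(\im z_-/\delta).
\]
Here $\chi$ is a cut-off function equal to $1$ near $0$, and $\rho$
equals $1$ near $\bigcup J_f$ and is supported close to this set. The
flow preserves the lines $\{f\}\times\R$ and carries $\Theta(P_+)$ onto
$P_-$. The $F$-component of its vector field is $O(\delta)$. So for
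small $\delta$, any point that is moved, and its image, are both close
to one and the same segment $J_f$. By what we have shown
about~\eqref{cross}, the error increases by an arbitrarily small amount.

Treat $\Theta(P_-)$ in the same way, using the meridians $\theta=\pi$,
on which $f_+=\f_p^\pi\f_q^\pi f_-$. The two families of segments are
disjoint, so the two corrections do not interfere. Now~\eqref{stand}
holds on the poles. Near them, $\Theta$ takes real lines to real lines,
with the same orientation as in~\eqref{stand}. Lemma~\ref{germs}
provides a last, arbitrarily $C^0$-small, correction after
which~\eqref{stand} holds near the poles. The total error is arbitrarily
small, and a) follows.
\end{proof}

\section{Mutations}\label{mutas}
\begin{theo}\label{mutat}
Let $B'$ be a mutation of a Bott tower $B$, and let $\kappa$ be ample on
both. Then there is a symplectomorphism $M(B,\kappa)\to M(B',\kappa)$
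inducing the identification of their cohomology rings.
\end{theo}

We prove this by regarding both manifolds as bundles over lower and
lower stages of the tower.

Let $T$ be a torus with character lattice $L$, and fix a homomorphism
$L\to\Lambda_i$, written $\lambda\mapsto\bar\lambda$. A \emph{fibre over
$B_i$} is a closed simply connected Hamiltonian $T$-manifold $F$, with
moment map $\mu\colon F\to L\otimes\R$, such that all values of
$\bar\mu$ are ample on $B_i$. Its \emph{total space} is the reduction
\[
  M(F)=\Bigl\{\bar\mu(f)=\sum_{l\le i}(r_l^+D_l^++r_l^-D_l^-)\Bigr\}\big/\T_i
\]
of $F\times\C^{2i}$. For example, $M(B,\kappa)$ is the total space of a
point, with $L=\Lambda_n$ and $\mu=\kappa$.

A fibre $F$ over $B_i$ gives a fibre $F^+$ over $B_{i-1}$, as follows.
Adjoin to $L$ two generators $e^\pm$ with $\bar e^\pm=D_i^\pm$. The
torus $T\times(S^1)^2$ acts on $F\times\C^2$ with moment map
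$\mu-r^+e^+-r^-e^-$. Let $\xi(\lambda)$ be the coefficient of $x_i$ in
$\bar\lambda$. The functional $\xi$ defines a circle subgroup, and $F^+$
is the reduction by it at level zero. The remaining torus has character
lattice $L^+=\ker\xi$. By~\eqref{ample}, $F^+$ is a fibre over
$B_{i-1}$, and reduction in stages gives $M(F^+)=M(F)$.

Let $\sigma,\tau\in L$ be primitive and linearly independent, and let
$T_0=\ker\sigma\cap\ker\tau$. This group need not be connected. A
$T_0$-equivariant symplectic isotopy $k_t$ of $F$, with
$k_0=\mathrm{id}$, preserves $\mu$ modulo $\sigma$ and $\tau$. So there
is a unique map $\mu_t\colon F\to L\otimes\R$ with
\[
  \mu_t\equiv\mu\pmod{\R\tau},\qquad
  \mu_t\equiv\mu\circ k_t\pmod{\R\sigma}.
\]

\begin{defi}
Two fibres $(F,\mu)$ and $(F',\mu')$ over $B_i$ are \emph{linked along
$\sigma,\tau$} if there are an isotopy $k_t$, $t\in[0,1]$, as above and
a symplectomorphism $j\colon F\to F'$, such that $\mu'\circ j=\mu_1$ and
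all values of all the maps $\bar\mu_t$ are ample.
\end{defi}

\begin{prop}\label{links}
Suppose that $F$ and $F'$ are linked along $\sigma,\tau$, and that
$\bar\sigma\bar\tau=0$ in $H^4(B_i)$. Then there is a symplectomorphism
$M(F)\to M(F')$. It takes $\ell\circ\mu$ to $\ell\circ\mu'$ for every
homomorphism $\ell\colon L\to\Z$ vanishing on $\sigma$ and~$\tau$.
\end{prop}
\begin{proof}
We use induction on $i$. If $\bar\tau=0$, then $\bar\mu'\circ j=\bar\mu$,
so $j$ is $\T_i$-equivariant and induces the required map. If
$\bar\sigma=0$, we use $jk_1^{-1}$ instead. This covers $i=0$.

Assume that $\bar\sigma$ and $\bar\tau$ are non-zero. If exactly one of
$\xi(\sigma)$ and $\xi(\tau)$ were zero, the coefficient of $x_i$ in
$\bar\sigma\bar\tau$ would be non-zero. So there are two cases. In both
we link $F^+$ and $F'^+$, along characters on which the functionals
$\ell$, extended by $\ell(e^\pm)=0$, still vanish.

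{\sc Case 1.} $\xi(\sigma)=\xi(\tau)=0$. Then $k_t\times\mathrm{id}$
descends to $F^+$, and by~\eqref{ample} it links $F^+$ and $F'^+$ along
$\sigma,\tau$.

{\sc Case 2.} $N_1=\xi(\sigma)$ and $N_2=\xi(\tau)$ are non-zero.
Changing signs, we assume that they are positive. Put
\[
  \sigma_0=\sigma/N_1,\quad\tau_0=\tau/N_2,\quad
  \sigma^+=\sigma_0-e^-,\quad\tau^+=\tau_0-e^- .
\]
The relation $(x_i+\bar\sigma^+)(x_i+\bar\tau^+)=0$ gives
\[
  \bar\sigma^++\bar\tau^+=\alpha_i,\qquad\bar\sigma^+\bar\tau^+=0 .
\]
We may therefore restrict the action on $F^+$ and $F'^+$ to the subtorus
on which $\sigma^++\tau^+=e^+-e^-$, without changing the total spaces.
On this subtorus $\sigma^+$ and $\tau^+$ are linearly independent. We
shall construct a link along their primitive integral multiples. Let
$T_0^+$ be the common kernel of these multiples.

Write $\xi=\xi_1+\xi_2$, where $\xi_1,\xi_2$ are rational vectors in the
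Lie algebra of $T$ with $\tau(\xi_1)=\sigma(\xi_2)=0$. Then
\[
  \mu_t=\nu+p\,\sigma_0+q_t\,\tau_0,\qquad
  p=\langle\mu,\xi_1\rangle,\quad q_t=\langle\mu,\xi_2\rangle\circ k_t,
\]
where $\nu$ takes values in the annihilator $V$ of $\xi_1,\xi_2$ and is
a moment map for $T_0$. We may assume that $k_t$ is constant near $t=0$
and $t=1$, so that $p$ and $q_t$ commute there. By~\eqref{ample}, we
have $p+q_t>0$, and $(p,q_t,\nu)$ takes values in the polyhedron
\[
  \Omega=\{(a,b,\nu)\colon
  \bar\nu+a\bar\sigma^++b\bar\tau^+\text{ and }
  \bar\nu-b\bar\sigma^+-a\bar\tau^+\text{ are ample on }B_{i-1}\}.
\]

Consider the strips
\[
  \widetilde Z_t=\{-q_t<c<p\},\qquad\widetilde Z_t'=\{-p<c<q_t\}
\]
in $F\times\R\times\R$, with coordinates $(f,\theta,c)$. We have
$\f_p^{-2\pi}=\f_{q_t}^{2\pi}\in T_0$. Divide $\widetilde Z_t$ by
$(f,\theta,c)\mapsto(\f_p^{-2\pi}f,\theta+2\pi,c)$, and compactify the
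quotient by the charts~\eqref{chart}. Call the result $X_t$. For a point
$(\tilde f,w^+,w^-)$ representing a point of $F^+$, put
\[
  f=\f_p^{\arg w^+}\f_{q_0}^{\arg w^-}\tilde f,\qquad
  \theta=\arg w^--\arg w^+,\qquad c=p-r^+=r^--q_0 .
\]
These formulae identify $F^+$ with $X_0$, and the moment map becomes
\begin{equation}\label{mplus}
  \mu^+=\nu+c\,\sigma^++(c+q_0-p)\,\tau^+ .
\end{equation}
In the same way, using $j$, we identify $F'^+$ with $X_1$. Its moment
map is~\eqref{mplus} with $q_1$ in place of $q_0$.

An element $(h,e^{is^+},e^{is^-})$ of $T\times(S^1)^2$ acts in these
coordinates by
\[
  f\mapsto h\exp(-s^+\xi_1-s^-\xi_2)f,\qquad
  \theta\mapsto\theta+s^+-s^- .
\]
The characters $\sigma-N_1e^\pm$ and $\tau-N_2e^\pm$ are multiples of
$\sigma^+$ or $\tau^+$, so they are trivial on $T_0^+$. Therefore
$T_0^+$ acts through $T_0$ and the translations of $\theta$ by multiples
of $2\pi/N$, where $N=\gcd(N_1,N_2)$.

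As $F$ is simply connected, $k_t^{-1}$ is generated by a $T_0$-invariant
Hamiltonian. Multiply it by a cut-off function of $q_t+c$ which equals
$1$ near zero and has small support. The resulting flow gives
symplectomorphisms $I_t\colon\widetilde Z_0\to\widetilde Z_t$, equal to
$k_t^{-1}\times\mathrm{id}$ near the lower end and to the identity near
the upper end. They preserve $c$ and $\nu$, commute with $T_0$ and all
translations of $\theta$, and induce maps $X_0\to X_t$. Define
$I'_t\colon\widetilde Z'_0\to\widetilde Z'_t$ similarly, with the two
ends exchanged.

The elements $\exp(2\pi\xi_1/N)$ and $\exp(2\pi\xi_2/N)$ generate a
finite subgroup $\Gamma\subset T_0$. On $F/\Gamma$ the functions $p/N$
and $q_t/N$ have $2\pi$-periodic flows. Divide the two strips by
$\Gamma$ and by the translation through $2\pi/N$. In the coordinates
$(f,N\theta,c/N)$ the quotients are $Z(p/N,q_t/N)$ and $Z(q_t/N,p/N)$.
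Let $\Psi_t$ be given by Proposition~\ref{key}, applied to these spaces
and to $\Omega$ rescaled accordingly. On the quotients put
\[
  \Phi_t=(I_t')^{-1}\Psi_tI_t .
\]
The isotopy $\Phi_0^{-1}\Phi_t$ starts at the identity. Lifting its
vector field, we get an isotopy $k_t^+$ of $\widetilde Z_0$ which
preserves $\nu$ and commutes with $T_0$ and with the translation through
$2\pi/N$. By property b), near the two ends it preserves $z_\pm$ and
acts by
\[
  f_+\mapsto k_tf_+,\qquad
  f_-\mapsto\f_{q_0}^{-\pi/N}k_t^{-1}\f_{q_0}^{\pi/N}f_- .
\]
Hence $k_t^+$ defines a smooth $T_0^+$-equivariant symplectic isotopy of
$X_0=F^+$.

Let $c'$ denote the height on the strips $\widetilde Z'_t$. By property
c), $c+q_0-p=c'\circ\Phi_0$. So the map $\mu_t^+$ associated
with~\eqref{mplus} and $k_t^+$ is
\[
  \mu_t^+=\nu+c\,\sigma^++(c'\circ\Psi_t\circ I_t)\,\tau^+ .
\]
Its values map to ample classes, by property a) away from the poles and
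by property b) on them. For $t=1$, property c) shows that it is the
pull-back under $I_1\colon X_0\to X_1$ of the moment map of $F'^+$. Thus
$F^+$ and $F'^+$ are linked, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mutat}]
Let the mutation take place at stage $k$, with $\alpha_k=v-u$ and
$\alpha'_k=v+u$. Start from a point and apply the operation
$F\mapsto F^+$ to the stages above $k$. These stages are common to both
towers, so we obtain one fibre $(F_k,\mu_k)$ over both $B_k$ and $B'_k$.

Adjoin to its lattice three generators $e,\sigma,\tau$ with
$\bar e=x_k$, $\bar\sigma=v$ and $\bar\tau=u$. Let $F$ be the reduction
of $F_k\times\C^2$ at $r^++r^-=\xi(\mu_k)$. Put
$\hat\mu=\mu_k-(r^++r^-)e$, and give $F$ the two moment maps
\[
  \mu=\hat\mu-r^+\sigma+r^+\tau,\qquad
  \mu'=\hat\mu-r^+\sigma+r^-\tau .
\]
The corresponding weights on $\C^2$ map to $x_k+v-u$ and $x_k$ in the
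first case, and to $x_k+v$ and $x_k-u$ in the second. So $(F,\mu)$ and
$(F,\mu')$ are fibres over $B_{k-1}$ with total spaces $M(B,\kappa)$ and
$M(B',\kappa)$.

Let $k_t$ be induced by a path in $SU(2)$ from the identity to a matrix
exchanging the coordinate axes. The group $T_0$ acts on $\C^2$ by
scalars, so $k_t$ is equivariant. We have
\[
  \mu_t=\hat\mu-r^+\sigma+(r^+\circ k_t)\,\tau,\qquad\mu_1=\mu' .
\]
For a fixed point of $F_k$, both $r^+$ and $r^+\circ k_t$ lie between
$0$ and $\xi(\mu_k)$. Thus $\mu_t$ lies in a parallelogram, two of whose
vertices are values of $\mu$, the other two being values of $\mu'$. The
ample cone is convex, so $k_t$ is a link. Proposition~\ref{links} gives
a symplectomorphism $M(B,\kappa)\to M(B',\kappa)$. It preserves the
functions $r_l^\pm$ for $l>k$, since up to sign they are the
coefficients in $\mu$ of the generators adjoined at stage~$l$.

It remains to control the induced map in cohomology. Extend both towers
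by $n$ further stages, with $\alpha_{n+l}=x_l$ for $1\le l\le n$. The
class $\kappa+\varepsilon\sum_lx_{n+l}$ is ample on both extensions for
small $\varepsilon>0$. Apply what we have proved to the extended towers.
The symplectomorphism preserves the functions $r_{n+l}^+$, so it is
equivariant for the circle actions they generate. Their common zero sets
are $M(B,\kappa)$ and $M(B',\kappa)$. The normal bundles of these
submanifolds split into weight line bundles with first Chern classes
$x_1,\dots,x_n$. Hence the restricted symplectomorphism preserves all
the classes~$x_l$.
\end{proof}

\begin{coro}\label{bundl}
Let $\alpha,\alpha'$ be two-dimensional classes on a Bott tower, with
$\alpha^2=(\alpha')^2$ and $\alpha\equiv\alpha'\pmod 2$. Give
$P(\cO\oplus\cO(\alpha))$ and $P(\cO\oplus\cO(\alpha'))$ invariant
K\"ahler forms with classes $\kappa_0+ty$ and $\kappa_0+ty'$, where
$\kappa_0$ comes from the base and $y,y'$ are the vertical first Chern
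classes. Then the two manifolds are symplectomorphic.
\end{coro}

\begin{rema}
The assumption that the base is a Bott tower is essential. Over other
toric bases, the two manifolds in Corollary~\ref{bundl} need not be
homotopy equivalent~\cite{f-g-i-l}.
\end{rema}

\section{Symplectic classification and cohomology}\label{class}
Let $M=M(B,\kappa)$ and $M'=M(B',\kappa')$, and suppose that we are
given a ring isomorphism $H^*(M)\to H^*(M')$ taking $\kappa$ to
$\kappa'$. We use it to identify the two rings, and write $\Lambda$ for
their component of degree two.

The proportionality in the next lemma is due to Choi, Masuda and
Murai~\cite{c-m-m15}. We include a short proof of it as well.

\begin{lemm}\label{ylemm}
The classes $y_1',\dots,y_n'$ are a permutation of $y_1,\dots,y_n$.
\end{lemm}
\begin{proof}
Assume by induction that $y'_1,\dots,y'_{m-1}$ are rational multiples of
the classes $y_k$ with $k$ in a set $I$. Order $\{1,\dots,n\}$ by
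listing first $I$, in the order of $B'$, and then the other indices, in
increasing order. Each $y_k^2$ lies in the rational subring generated by
the earlier classes $y_l$. So the square-free monomials in the $y_k$
span $H^*(M;\Q)$, and by counting dimensions they form a basis. Write
$y'_m=ry_k+w$, where $r\ne0$, $k\notin I$, and $w$ involves only earlier
classes. Then
\[
  2r\,y_kw=(\alpha'_m)^2-r^2y_k^2-w^2
\]
lies in the subring generated by the earlier classes. Hence $w=0$.

Relabel the stages of $B'$ so that $y'_k=r_ky_k$. By
Lemma~\ref{edgel}\,a), the coefficients $t_k$ of $\kappa=\sum t_ky_k$
are positive, and so are the $r_k$. Let $C_i$ be the minimal edge class
of direction $i$, taken in $B'$ if $r_i>1$ and in $B$ otherwise. The
matrix $(t_kC_i(y_k))$ has non-positive entries off the diagonal, and
positive row sums $C_i(\kappa)$. Gaussian elimination preserves these
properties and does not increase the diagonal entries. Therefore
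\[
  0<\det\bigl(C_i(y_k)\bigr)\le\prod_iC_i(y_i)
  =2^n\prod_{r_i>1}r_i^{-1}.
\]
The $y_k$ span a sublattice of index $2^n$ in $\Lambda$, and the $C_i$
are integral. So the determinant is divisible by $2^n$, and no $r_i$
exceeds $1$. By symmetry, all the $r_i$ equal~$1$.
\end{proof}

We keep the labelling for which $y_k'=y_k$. Then the two towers give two
orderings of the same set of stages, and $(\alpha_k')^2=\alpha_k^2$. Let
$I_m$ be the set of the first $m$ stages of $B'$. Define the
\emph{hybrid tower} $B^m$ as follows. It begins with the stages
$k\in I_m$, in the order of $B'$ and with the classes $\alpha_k'$. It
continues with the remaining stages, in the order of $B$ and with the
classes $\alpha_k$.

\begin{theo}\label{facto}
The hybrid towers are well defined, $B^0=B$ and $B^n=B'$. Up to
reordering of stages, $B^m$ is a mutation of $B^{m-1}$, and the product
of these mutations is the given ring isomorphism. If $\kappa$ is ample
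on every $B^m$, then the isomorphism is induced by a symplectomorphism.
\end{theo}
\begin{proof}
Consider the classes $x_k'$ for $k\in I_m$ and $x_k$ for $k\notin I_m$.
They lie in $\Lambda$. In the hybrid order they are expressed through
the $y_k$ by a triangular matrix with diagonal entries $1/2$. So they
form a basis of $\Lambda$, and the twisting class of each stage of $B^m$
is an integral combination of the earlier basis elements. The relations
of $B^m$ hold in $H^*(M)$. We get a surjection from the cohomology ring
of $B^m$ to $H^*(M)$, which is an isomorphism by comparison of ranks.

Let $k$ be the element of $I_m\setminus I_{m-1}$. Both $\alpha_k$ and
$\alpha_k'$ involve only stages preceding $k$ in $B^{m-1}$. They have
the same square, and $\alpha'_k-\alpha_k=2(x_k-x_k')$. So replacing
$\alpha_k$ by $\alpha_k'$ is a mutation, and it gives $B^m$ up to
reordering. The last statement follows from Theorem~\ref{mutat}.
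\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $(M,\omega)$ and $(M',\omega')$ be symplectic Bott manifolds. Assume
that one of the following holds:
\begin{itemize}
\item[a)] both moment polytopes are balanced, see~\eqref{balan};
\item[b)] one of the two toric varieties is Fano.
\end{itemize}
Then every ring isomorphism $H^*(M)\to H^*(M')$ taking $[\omega]$ to
$[\omega']$ is induced by a symplectomorphism.
\end{theo}
\begin{proof}
Fix $m$ and put $I=I_m$. Let $A$ be the minimal edge class of direction
$i$ in $B^m$. By Theorem~\ref{facto} and Lemma~\ref{edgel}\,c), it is
enough to show that $A(\kappa)>0$. For $k\notin I$ other than $i$, we
have $A(y_k)=\epsilon_kA(\alpha_k)$ with some signs $\epsilon_k$. If
$i\notin I$, then $A(y_l)=0$ for $l\in I$. In this case $A$ is a convex
combination of edge classes of $B$, by Lemma~\ref{edgel}\,b), and we are
done. So let $i\in I$.

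Assume a), and put $\delta=\sqrt2-1$. For $l\in I$, define a functional
$E_l$ by
\[
  E_l(y_l)=2,\qquad E_l(y_k)=0\ \text{ for }k\in I\setminus\{l\},\qquad
  E_l(y_k)=\epsilon_kE_l(\alpha_k)\ \text{ for }k\notin I .
\]
By Lemma~\ref{edgel}\,b), it is a convex combination of edge classes of
direction $l$ in $B$. Hence $|E_l(\kappa)-2t_l|<2\delta t_l$. Moreover,
\[
  A=E_i-\frac12\sum_{l\in I\setminus\{i\}}|A(y_l)|\,E_l,
\]
because the two sides agree on $y_l$ for $l\in I$ and obey the same
recursion for the other indices. Now consider the functional which
agrees with $A$ on $y_l$ for $l\in I$ and vanishes on the other $y_k$.
It is a convex combination of edge classes of direction $i$ in $B'$.
Since $M'$ is balanced, this gives
\[
  \sum_{l\in I\setminus\{i\}}t_l\,|A(y_l)|<2\delta t_i .
\]
Therefore
\[
  A(\kappa)>2t_i(1-\delta)-(1+\delta)\,2\delta t_i
  =2t_i(1-2\delta-\delta^2)=0 .
\]

Assume b), where we may take $B'$ to be Fano. The class $\sum y_k$ is
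positive on the minimal edge class $A_i'$ of $B'$, so $|A'_i(y_l)|\le1$
for $l\ne i$. For $l\in I$ we have $A(y_l)=A_i'(y_l)$. As $A$ is
integral and $y_l\equiv\alpha_l\pmod2$, it follows that
$|A(y_l)|\le|A(\alpha_l)|$ for $l\in I\setminus\{i\}$. By
Lemma~\ref{edgel}\,b), $A$ is a convex combination of edge classes of
$B$, and so $A(\kappa)>0$.
\end{proof}

Near the boundary of the ample cone, a hybrid tower may fail to be
K\"ahler for $\kappa$. Over $\C P^1\times\C P^1$, take
\[
  \alpha_3=\alpha_4'=x_1+15x_2,\qquad\alpha_4=\alpha'_3=15x_1+x_2,\qquad
  \kappa=9y_1+9y_2+y_3+y_4 .
\]
The class $\kappa$ is ample on both towers. It is not ample on either of
the towers obtained by changing only one of the last two stages. To
realise the isomorphism $y_k\mapsto y'_k$ in such a case, one would have
to carry out several mutations at the same time, and we have not done
this. We are left with the following question.

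\begin{prob}
Does Theorem~\ref{main} hold without assumptions {\rm a)} and~{\rm b)}?
\end{prob}

\begin{thebibliography}{99}
\bibitem{c-l-m-p} Y.~Cho, E.~Lee, M.~Masuda and S.~Park, \emph{Unique
toric structure on a Fano Bott manifold}, arXiv:2005.02740.

\bibitem{c-h-j} S.~Choi, T.~Hwang and H.~Jang, \emph{Strong
cohomological rigidity of Bott manifolds}, arXiv:2202.10920.

\bibitem{c-m-m15} S.~Choi, M.~Masuda and S.~Murai, \emph{Invariance of
Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol.
\textbf{15} (2015), 965--986.

\bibitem{delz88} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France \textbf{116}
(1988), 315--339.

\bibitem{f-g-i-l} X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li,
\emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{gr-ka94} M.~Grossberg and Y.~Karshon, \emph{Bott towers,
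complete integrability, and the extended character of representations},
Duke Math. J. \textbf{76} (1994), 23--58.

\bibitem{ishi12} H.~Ishida, \emph{(Filtered) cohomological rigidity of
Bott towers}, Osaka J. Math. \textbf{49} (2012), 515--522;
arXiv:1006.4932.

\bibitem{ka-sl} Y.~Karshon and J.~Slimowitz, \emph{Shortening the Hofer
length of Hamiltonian circle actions}, arXiv:0912.0904.

\bibitem{lerm95} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
\textbf{2} (1995), 247--258.

\bibitem{ma-pa08} M.~Masuda and T.~Panov, \emph{Semifree circle actions,
Bott towers, and quasitoric manifolds}, Sb. Math. \textbf{199} (2008),
1201--1223; arXiv:math/0607094.

\bibitem{mcdu87} D.~McDuff, \emph{Examples of symplectic structures},
Invent. Math. \textbf{89} (1987), 13--36.

\bibitem{mcdu11} D.~McDuff, \emph{The topology of toric symplectic
manifolds}, Geom. Topol. \textbf{15} (2011), 145--190.

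\bibitem{pa-to} M.~Pabiniak and S.~Tolman, \emph{Symplectic
cohomological rigidity via toric degenerations}, arXiv:2002.12434.
\end{thebibliography}

\end{document}
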